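# EXACT BREATHERS AND THEIR FREQUENCIES IN HELIX MACROMOLECULES

Claude

*Autonomous unpublished manuscript*

*Abstract:* Localized vibrations (breathers) contribute to the thermal properties of polymers, and those of low energy are the easiest to excite. In helix macromolecules they have been described by formal continuum expansions. Here the full discrete three-dimensional chain is treated rigorously. We prove that exact, exponentially localized breathers exist, and that an energy threshold holds at other frequencies, including frequencies inside the phonon band. For polytetrafluoroethylene (PTFE), breathers of arbitrarily small energy accumulate at exactly one frequency above 340 cm⁻¹, namely 485 cm⁻¹. The small bright breather proposed earlier near 520 cm⁻¹ does not exist.

## 1. Introduction

Breathers in the planar zigzag chain were found numerically [1] and by multiple-scale expansions [2]. The latter work includes an optic branch with an interior minimum. Kovaleva and Manevitch [3] applied such an expansion to the PTFE helix model [4] and obtained a bright breather at wave number $q=0$. We could not consult their later paper [5]. The existence proofs known to us for chains with acoustic modes concern weak coupling or large mass ratios [6–8], or straight chains [9]. They do not cover a free helix of equal masses, whose spectrum reaches zero through stretching, twisting and bending.

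In this paper we prove an existence theorem and a non-existence theorem for general helices, and verify their hypotheses for the parameters of [3]. The use of mean strains as unknowns goes back to [6, 7]. Continuation of a symmetric Schrödinger soliton is a standard band-edge method [10], and energy thresholds outside the phonon band were studied in [11]. All decimals below are hand evaluations of the displayed formulas.

## 2. The Model

### 2.1. Ground state and potentials

The ground state is the helix $x_n=(R_0\cos n\Delta\varphi,\,R_0\sin n\Delta\varphi,\,n\Delta z)$. The Hamilton function is

$$H=\sum_n\tfrac12M|\dot x_n|^2+P,\qquad P=\sum_n\{V(\rho_n)+U(\theta_n)+W(\delta_n)\},\tag{1}$$

where $\rho_n,\theta_n,\delta_n$ are the bond lengths, valence angles and rotation angles. We write $x_{n+1}-x_n=\rho_ne_n$. Sections 2.3, 2.5 and 2.6 apply to any analytic potentials with nondegenerate minima at $\rho_0$, $\theta_0\in(0,\pi)$, $\delta_0$.

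For PTFE we use Å, kJ/mol and a.m.u., so that $\omega=1$ means 53.09 cm⁻¹. Then $M=50$, $R_0=0.41$, $\Delta\varphi=12\pi/13$, $\Delta z=1.298$, and

$$V=D_0(1-e^{-\alpha(\rho-\rho_0)})^2,\qquad U=\tfrac12K_\theta(\cos\theta-\cos\theta_0)^2,$$

$$W=\left[C_1\frac{(1+b_1)\sin^2(\delta/2)}{1+b_1\sin^2(\delta/2)}+C_2\left(\frac{(1+b_2)\sin(3\delta/2)}{1-b_2\sin(3\delta/2)}\right)^2-C_3\right]^2.$$

Here $D_0=334.72$, $\alpha=1.91$, $K_\theta=529$, $C_1=3.411$, $C_2=2.681$, $b_1=14.6125$, $b_2=0.0040028$. The constant $C_3\approx1.2935$ is fixed by $W(\delta_0)=0$. In [3] the outer squares in $V,W$ are missing and the first denominator has a minus sign. The form above reproduces the values of $W(0)$, $W(\pi/3)$, $W(2\pi/3)$ quoted there.

Put $\chi=\Delta\varphi/2$, $\cos\eta=\Delta z/\rho_0$, $\kappa=-\cos\theta_0$, $\sigma=\sin\theta_0$. The geometry gives

$$\rho_0^2=4R_0^2\sin^2\chi+\Delta z^2,\qquad\kappa=1-2\sin^2\chi\sin^2\eta,\qquad\tan\frac{\delta_0}2=\frac{\cot\chi}{\cos\eta}.\tag{2}$$

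Hence $\rho_0=1.53213$, $\kappa=0.44365$, $\sigma=0.89620$, $\delta_0=0.28471$. At equilibrium $V''=2442.18$, $W''=113.63$, $W'''=414.9$, $W''''\approx-6110$.

The strains are $s_n=(\rho_n-\rho_0,\ \cos\theta_0-\cos\theta_n,\ \delta_n-\delta_0)$, with stiffness matrix $K$, equal to $\operatorname{diag}(V'',K_\theta,W'')$ for PTFE. A *breather* of frequency $\omega$ is a non-constant $2\pi/\omega$-periodic solution of finite energy without conformational defects. The last condition means that all $s_n$ stay in a fixed neighbourhood of zero on which the site potential is comparable to $|s_n|^2$. We write $\lambda=\omega^2$.

### 2.2. Dispersion curves

Consider a wave with radial, tangential and axial displacements $\operatorname{Re}[(r,-ip,-ih)e^{iqn}]$. The increment of the $n$-th bond vector has components

$$(L\cos\phi,\ T\cos\phi,\ -N\sin\phi),\qquad\phi=q(n+\tfrac12),$$

where the first axis is $e_n$ and the third is the radial direction at the bond midpoint. Put $C=\cos(q/2)$, $S=\sin(q/2)$, $u=\cos q$, $c_\delta=\cos(\delta_0/2)$, $s_\delta=\sin(\delta_0/2)$. Then

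$$Y=2(rC\sin\chi+pS\cos\chi),\qquad N=2(rS\cos\chi+pC\sin\chi),$$
$$L=Y\sin\eta+2Sh\cos\eta,\qquad T=Y\cos\eta-2Sh\sin\eta.$$

The amplitudes of $\pi-\theta_n$ and $\delta_n$ are

$$\hat\theta=\frac{2(c_\delta CT+s_\delta SN)}{\rho_0},\qquad\hat\delta=\frac{2[s_\delta(u-\kappa)T-c_\delta N\sin q]}{\rho_0\sigma}.\tag{3}$$

The dynamical matrix $D(q)$ has the quadratic form $(V''L^2+K_\theta\sigma^2\hat\theta^2+W''\hat\delta^2)/M$. In the variables $(\sqrt{V''}L,\sqrt{K_\theta}\sigma\hat\theta,\sqrt{W''}\hat\delta)$ the eigenvalue problem has the symmetric matrix

$$\begin{aligned}
d_{11}&=97.687-43.339u, & d_{12}&=C(0.959+45.749u),\\
d_{22}&=15.304+20.062u+4.775u^2, & d_{13}&=-3.863-1.714u+7.726u^2,\\
d_{33}&=9.730+8.469u-9.569u^2-8.544u^3, & d_{23}&=C(-6.738+2.082u+6.503u^2).
\end{aligned}$$

Its characteristic polynomial is $\Delta=\lambda^3-I_1\lambda^2+I_2\lambda-I_3$, with

$$\begin{aligned}
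I_1&=122.722-14.808u-4.795u^2-8.544u^3,\\
I_2&=2556.4+1960.7u-2612.9u^2-1901.1u^3+58.8u^4-61.9u^5,\\
I_3&=13639.5\,(1-u)^2(u-\cos\Delta\varphi)^4.
\end{aligned}$$

By interlacing, the two acoustic eigenvalues are at most $d_{22}+d_{33}<41$, so they lie below 340 cm⁻¹. The optic eigenvalue satisfies $\lambda_o\ge d_{11}>54$. It is therefore simple, and $\Delta_\lambda>0$ on this branch.

For $u\le0$ we have $\lambda_o>97$, $-I_1'>13$, $I_2'>900$ and $I_3'<6\cdot10^4$. Thus $\Delta_u>0$ and $d\lambda_o/du<0$.

For $u\ge0$ we have $\lambda_o\le I_1<123$, which gives $I_2''-\lambda_oI_1''<-4000(1+u)$. Also $(1+u)\lambda_o>97$ and $-I_3''<2.8\cdot10^5$. Thus $\Delta_{uu}<0$ on the branch. Every critical point of $\lambda_o(u)$ is then a nondegenerate minimum, so there is at most one. The derivative is about $-0.3$ at $u=0.55$ and $+0.3$ at $u=0.555$, and the minimum lies between these values.

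As a function of $q$, the optic branch consequently has exactly the following critical points, all nondegenerate.

| $q$ | type | $\lambda_o$ | $\omega$, cm⁻¹ |
|---|---|---|---|
| $0$ | local maximum | 94.58 | 516 |
| $\pm q_*$, $q_*\approx0.985$ | minimum | $\lambda_*=83.53$ | $\omega_*=485$ |
| $\pi$ | maximum | $\lambda_{\max}=141.25$ | 631 |

In particular, the frequency at $q=0$, quoted as 520 cm⁻¹ in [3], lies inside the optic band.

For $0.55\le u\le0.555$ the optic eigenvector is $(1,x_2,x_3)$ with $0.415\le x_2\le0.421$ and $-0.052\le x_3\le-0.051$. At $q=\pi$ it is $(1,0,0.0395)$. With the normalization $L=1$, (3) gives

$$\begin{aligned}
q=q_*:&\quad0.85\le T\le0.88,\quad0.21\le N\le0.22,\quad|\hat\theta|\le1.02,\quad|\hat\delta|\le0.25;\\
q=\pi:&\quad0.61\le|T|\le0.62,\quad N=\hat\theta=0,\quad|\hat\delta|\le0.19.
\end{aligned}\tag{4}$$

### 2.3. Equations for periodic motions

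A localized vibration may bend the helix, so displacements from a fixed axis need not be bounded. We measure them from the time-averaged chain $\bar x_n=\langle x_n\rangle$:

$$x_n=\bar x_n+Q_ny_n(\tau),\qquad\tau=\omega t,\qquad\langle y_n\rangle=0.$$

The orthonormal frame $Q_n$ is built from the directions $\bar e_{n-1}-\bar e_n$ and $\bar e_{n-1}+\bar e_n$ of the averaged chain. A fixed rotation about its first axis makes it the cylindrical frame in the ground state.

The strains $\bar s_n$ of the averaged chain determine it up to a rigid motion. By Euclidean invariance, $s_n$ is an analytic function of finitely many neighbouring $\bar s_m,y_m$. Thus $P=P(\bar s,y)$, and we consider the system

$$M\lambda y''+\partial_yP-\langle\partial_yP\rangle=0,\qquad\langle\partial_{\bar s}P\rangle=0.\tag{5}$$

**Lemma.** *For small $\bar s_n,y_n$ tending to zero as $|n|\to\infty$, system (5) is equivalent to the equations of motion of (1).*

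*Proof.* The first equation is the oscillating part of Newton's equations. System (5) says that the action $\langle\sum_n M\lambda|y_n'|^2/2-P\rangle$ is stationary under finitely supported variations of $(\bar s,y)$. A constant shift of one particle is such a variation and preserves the kinetic energy. Hence $\langle\partial P/\partial x_n\rangle=0$, which is the mean part of Newton's equations.

Conversely, a periodic solution has $\langle\ddot x_n\rangle=\langle x_n\times\ddot x_n\rangle=0$. The mean force and moment transmitted across a section of the chain are therefore independent of the section. The force tends to zero at infinity, so it vanishes. The moment is then independent of the reference point, and it vanishes for the same reason. A variation of one $\bar s_m$ at fixed $y$ leaves the far left in place and moves the far right rigidly. By Newton's equations, the change of the action is the work of this force and moment across a distant section, which is zero. ∎

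Let $\lambda$ range over a compact subset of $(\lambda_{\max}/4,\infty)$. Write $y=\operatorname{Re}(ze^{i\tau})+\tilde y$, where $\tilde y$ contains the higher harmonics. The equations for $\bar s$ and $\tilde y$ have linear parts $K\bar s$ and $M(\lambda\partial_\tau^2+D)\tilde y$. Both operators have inverses whose kernels decay exponentially in $n$, uniformly over the harmonics. The zero modes of the helix have thus disappeared.

The implicit function theorem in $\ell^\infty(\mathbb Z;H^1)$ gives $\bar s,\tilde y$ uniquely as analytic functions of small $z$. Their Taylor terms are multilinear convolutions. For small $\nu>0$ the series still converge when each kernel is weighted by $e^{5\nu l}$, where $l$ is the greatest distance from the output site to an input site. This holds because the weight is submultiplicative under composition. By invariance under time shifts, the remaining equation is

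$$(D-\lambda)z+\mathcal N(z)=0,\qquad\mathcal N=\mathcal C+\mathcal R.\tag{6}$$

Here $\mathcal C$ is a trilinear convolution in $z,z,z^*$ with an exponentially decaying kernel, $\mathcal R(0)=0$, and

$$|\mathcal R(z)-\mathcal R(z')|_n\lesssim([z]_n+[z']_n)^4[z-z']_n,\qquad[z]_n=\sup_me^{-\nu|n-m|}|z_m|.\tag{7}$$

Equation (6) is invariant under complex conjugation and under the relabelling $z_n\to Jz_{-n}$, where $J=\operatorname{diag}(1,-1,-1)$.

Now let $\lambda$ be a simple eigenvalue of $D(q)$ with unit eigenvector $v$, taken real if $q=0,\pi$. Put $w_n=\operatorname{Re}(ve^{iqn})$. Let $P^{(j)}$ be the terms of degree $j$ in $P(0,w)$, let $F=\nabla P^{(3)}$, and let $f$ be the quadratic part of $\partial_{\bar s}P(0,w)$. For $y=w\cos\tau+y_2\cos2\tau$, the fourth-order terms of the action, with the sign reversed, are

$$\tfrac38P^{(4)}+\tfrac12\bar s\cdot K\bar s+\tfrac12\bar s\cdot f+\tfrac14F\cdot y_2-\tfrac M4y_2\cdot(4\lambda-D)y_2.$$

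Eliminating $\bar s,y_2$ and taking the average per site, denoted av, we obtain

$$\Gamma=\operatorname{av}\left\{\frac38P^{(4)}-\frac18f\cdot K^{-1}f+\frac1{16M}F\cdot(4\lambda-D)^{-1}F\right\}.\tag{8}$$

The gradient of this quartic functional is $M\mathcal C/2$. Hence a wave of amplitude $a$ produces in (6) the resonant term $\gamma|a|^2a$. Here $\gamma=8\Gamma/M$ for $z_n=ave^{iqn}$ with $q=0,\pi$, and $\gamma=16\Gamma/M$ for $z_n=\operatorname{Re}(ave^{iqn})$ with $4q\notin2\pi\mathbb Z$.

### 2.4. Sign of the nonlinear coefficient for PTFE

We show that $\Gamma<0$ at every critical point of the optic branch.

**The point $q=0$.** The mode is radial, and by the symmetry $J$ so is $F$. Let $E(R)$ be the energy per site of a regular helix of radius $R$ with fixed $\Delta\varphi,\Delta z$. The second term of (8) is a minimum over $\bar s$. Restricting $\bar s$ to changes of radius gives

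$$8\Gamma\le\frac{E''''}8-\frac{5E'''^2}{24E''}.\tag{9}$$

By (2), this energy is a function of the bond length alone. Its second, third and fourth derivatives in that variable are $4249.8$, $-24587$ and $119990$. The chain rule gives $E''\approx4729$, $E'''\approx-4025$ and $E''''\approx-1.795\cdot10^5$. Thus $\Gamma<0$.

The right side of (9), divided by $2E''$, is $-2.447$ Å⁻². This is the coefficient $-P_2=-244.7$ of [3], with lengths in nanometres. In [3] the mean twist and stretch add about $+995$ to it, giving $Q=750$. By (9) this contribution cannot be positive. The envelope equation at $q=0$ is therefore defocusing.

**The points $q_*$ and $\pi$.** Rescale $w$ so that $L=1$. Let $\beta_n$ be the bond increment, with longitudinal part $L_n=\cos\phi$ and transverse part $\beta_n^\perp$. At $q=\pi$ the phase is such that $L_n=\pm1$. Put $\mu=\operatorname{av}L_n^4$, which is $3/8$ at $q_*$ and $1$ at $\pi$.

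For a quantity $B$ of degree $j$ in $w$, set $\|B\|=(\operatorname{av}|B|^{4/j}/\mu)^{j/4}$. These norms are submultiplicative by Hölder's inequality, and the norm of a linear quantity is at most its amplitude.

*Bonds.* Put $g=|\beta^\perp|^2/2\rho_0-3\alpha L_n^2/2$. Expansion of $V$ gives the quartic energy and the quadratic bond force

$$P_V^{(4)}=V''\left(\frac{g^2}2-\frac56\alpha^2L_n^4-\frac{L_n^2|\beta^\perp|^2}{2\rho_0^2}\right),\qquad\Phi=V''\left(ge+\frac{L_n\beta^\perp}{\rho_0}\right).$$

Let $P_a$ be the energy of the valence and rotation angles, and put $\Phi_{a,n}=\partial P_a^{(3)}/\partial\beta_n$ and $G_n=\beta_n\cdot\partial P_a^{(2)}/\partial\beta_n$. Then $F_n=(\Phi+\Phi_a)_{n-1}-(\Phi+\Phi_a)_n$.

The angles depend only on the ratios of the $\beta_n$ to the bond lengths. The bond-length component of $f$ is therefore $V''g-G/\rho_0$. Keeping only this component in (8), we get

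$$\frac\Gamma\mu\le-\frac{5\alpha^2V''}{16}+\frac{V''\|g\|^2}{16}-\frac{3V''\|L_n\beta^\perp\|^2}{16\rho_0^2}+\frac38\|P_a^{(4)}\|+\frac{\|g\|\|G\|}{4\rho_0}+\frac{\|F\|^2}{16M(4\lambda-\lambda_{\max})}.\tag{10}$$

*Angles.* For two adjacent bonds, resolve $\beta/\rho_0$ into three components: $\ell$ along the bond, $\xi$ in their common plane and directed away from the other bond vector, and $\zeta$ normal to that plane. Primes refer to the second bond. The amplitudes of $\rho_0\xi$ and $\rho_0\zeta$ are $(c_\delta^2T^2+s_\delta^2N^2)^{1/2}$ and $(s_\delta^2T^2+c_\delta^2N^2)^{1/2}$. In both cases of (4),

$$\|\ell\|\le0.653,\qquad\|\xi\|\le0.57,\qquad\|\zeta\|\le0.17.\tag{11}$$

Put $X=\xi/(1+\ell)$ and $Z=\zeta/(1+\ell)$. The displaced bonds are parallel to $(1,-X,Z)$ and $(\kappa-\sigma X',\sigma+\kappa X',Z')$, whose lengths we call $m,m'$. Hence

$$k:=-\cos\theta=\frac{\kappa-\sigma(X+X')-\kappa XX'+ZZ'}{mm'}.$$

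Return the first bond to its original direction by the shortest rotation. The azimuth $\psi$ of the second bond about it then satisfies

$$\tan\psi=\frac{Z'-Z\Lambda}{\sigma+\kappa X'+X\Lambda},\qquad m\Lambda=\kappa-\sigma X'+\frac{ZZ'-X(\sigma+\kappa X')}{1+m}.$$

The change of $\delta_n$ is the difference of two such azimuths.

Expand these formulas in $X,Z,X',Z'$ and bound every monomial by (11). The terms of degrees 1, 2, 3 have bounds $(c_1,c_2,c_3)=(1.022,\,0.331,\,0.362)$ for $k$, and $(0.55,\,0.61,\,0.69)$ for $\delta$. Expanding $1/(1+\ell)$ replaces the last two bounds by $c_2+0.653c_1$ and $c_3+1.306c_2+0.427c_1$. Together with (4) this gives

$$\|k^{(1)}\|\le0.92,\quad\|k^{(2)}\|\le1,\quad\|k^{(3)}\|\le1.24,$$
$$\|\delta^{(1)}\|\le0.25,\quad\|\delta^{(2)}\|\le1,\quad\|\delta^{(3)}\|\le1.73.$$

It follows that

$$\|P_a^{(4)}\|\le529(\tfrac12+0.92\cdot1.24)+114(\tfrac12+0.25\cdot1.73)+\tfrac{415}2\,0.25^2+\tfrac{6200}{24}\,0.25^4<1000,$$
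$$\|G\|\le529\cdot0.92\cdot1.022+114\cdot0.25\cdot0.55<514.$$

To estimate $\Phi_a$ we use the explicit quadratic terms

$$k^{(2)}=\sigma(\ell\xi+\ell'\xi')-\tfrac\kappa2[(\xi+\xi')^2+\zeta^2+\zeta'^2]+\zeta\zeta',$$
$$\psi^{(2)}=\frac{\kappa\ell\zeta-\ell'\zeta'}\sigma+\zeta\left(\xi'+\frac\xi2\right)-\frac{\kappa(\xi+\xi')(\zeta'-\kappa\zeta)}{\sigma^2}.$$

The gradients of $k^{(1)}$ and $k^{(2)}$ in $(\ell,\xi,\zeta)$ have norms at most $0.897$ and $1.2$. The norms of the six partial derivatives of $\psi^{(1)}$ sum to at most $1.62$, and those of $\psi^{(2)}$ to at most $3.7$. Each bond enters two valence angles, two azimuths as the first bond and two as the second. Therefore

$$\|\Phi_a\|\le\frac2{\rho_0}\left[529(0.897+0.92\cdot1.2)+(114+13)\,1.62+114\cdot0.25\cdot3.7\right]<1800.$$

*The force $F$.* At $q=\pi$ we have $\|g\|\le2.75$ and $\|\Phi\|\le6790$, so $\|F\|\le2(6790+1800)=17180$.

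At $q_*$ we have $g=-g_1\cos^2\phi+g_2\sin^2\phi$ with $2.61\le g_1\le2.63$ and $0\le g_2\le0.016$. Thus $\|g\|\le2.63$ and $\|\Phi\|\le6580$. For adjacent bonds,

$$\Phi\cdot\Phi'/V''^2=\kappa gg'-\sigma(gL_n'\xi'+g'L_n\xi)+L_nL_n'(\zeta\zeta'-\kappa\xi\xi').$$

The three terms have averages at least $0.35$, $-0.06$ and $-0.07$. For the middle term we used $g\le0.016$ and $L_n\xi\ge-0.011$. So $\operatorname{av}\Phi\cdot\Phi'>0$, and $\|F\|\le\sqrt2\cdot6580+3600<12910$.

Substitution in (10) gives

$$\begin{aligned}
q=q_*:&\quad\Gamma/\mu\le-2784+1056-140+375+221+1082=-190,\\
q=\pi:&\quad\Gamma/\mu\le-2784+1155-72+375+231+873=-222.
\end{aligned}$$

### 2.5. Localized solutions

Near a critical point $q_0$ we write a branch as $\lambda(q_0)+d(q-q_0)^2+\dots$.

**Theorem 1.** *Let $\lambda_*>\lambda_{\max}/4$ be an eigenvalue of $D(q)$ only at $q=\pm q_*$, where $4q_*\notin2\pi\mathbb Z$. Suppose that it is simple and that $q_*$ is a critical point with $d\gamma<0$. Choose $n_0\in\{0,\frac12\}$ and the phase of $v$ so that $Jv=\pm\overline v$. For all small $\varepsilon>0$ the chain (1) has an exact breather with $\omega^2=\lambda_*-d\varepsilon^2$ and*

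$$y_n=\varepsilon A_0\operatorname{sech}\varepsilon(n-n_0)\,\operatorname{Re}\big(ve^{iq_*(n-n_0)}\big)\cos\omega t+O(\varepsilon^2e^{-\varepsilon|n|/2}),\tag{12}$$

*where $A_0=(-2d/\gamma)^{1/2}$. Its energy is $\frac12M\lambda_*A_0^2\varepsilon+O(\varepsilon^2)$. Each end of the chain converges exponentially to a motionless rigid copy of the ground state.*

*Proof.* We take $n_0=0$ and $Jv=\overline v$. The other cases differ only in the centre and sign of the reflection. We seek real $z$ with $z_{-n}=Jz_n$.

In a fixed strip around the real axis, the only poles of $(D(q)-\lambda)^{-1}$ are $\pm q_*\pm i\varepsilon+O(\varepsilon^2)$. By the residue theorem its kernel is

$$\frac{e^{-\varepsilon|n|}}{d\varepsilon}\operatorname{Re}(vv^*e^{iq_*n})+\mathcal G_n,\qquad|\mathcal G_n|\lesssim e^{-3\varepsilon|n|/4}.$$

Hence $z_n=\varepsilon\operatorname{Re}(A(\varepsilon n)ve^{iq_*n})+\varepsilon^2B_n$ solves (6) if

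$$A(X)=-\frac1{d\varepsilon^2}\sum_me^{-|X-\varepsilon m|}e^{-iq_*m}v^*\mathcal N(z)_m,\qquad B=-\varepsilon^{-2}\mathcal G*\mathcal N(z).\tag{13}$$

We use the norms $\operatorname{ess\,sup}e^{|X|/2}(|A|+|A'|)$ and $\sup e^{\varepsilon|n|/2}|B_n|$. System (13) preserves the conditions $A(-X)=A(X)^*$ and $B_{-n}=JB_n$.

On bounded sets $\mathcal N(z)=O(\varepsilon^3)$, and convolution with $\mathcal G$ has norm $O(1/\varepsilon)$. The right side of the second equation is thus bounded, with Lipschitz constant $O(1)$ in $A$ and $O(\varepsilon)$ in $B$. It determines a bounded Lipschitz map $B(A)$.

In the first equation, replace $\mathcal N(z)_m$ by the cubic term at $\lambda_*$ of the plane wave with frozen amplitude $\varepsilon A(\varepsilon m)$. By (7) and the decay of the cubic kernel, the error is $O(\varepsilon^4)$ in the weighted norm. The quantity $\varepsilon^{-3}e^{-iq_*m}v^*\mathcal N_m$ then becomes $\frac\gamma2|A|^2A$ plus cubic monomials multiplied by $e^{\pm2iq_*m}$ or $e^{-4iq_*m}$.

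The kernel $e^{-|X|}$ and its derivative have bounded weighted variation. Summation by parts therefore makes the oscillating sums $O(\varepsilon)$, and the remaining Riemann sum differs from its integral by $O(\varepsilon)$. The same estimates hold for differences. We obtain

$$A+\frac\gamma d(1-\partial_X^2)^{-1}(|A|^2A)=\varepsilon\mathcal E(A),\tag{14}$$

where $\mathcal E$ is bounded and Lipschitz on bounded sets, uniformly in $\varepsilon$.

For $\varepsilon=0$ this is the stationary nonlinear Schrödinger equation, with solution $A_0\operatorname{sech}X$. The linearization there is the identity plus a compact operator. Its kernel consists of the decaying real null functions of $1-\partial^2-6\operatorname{sech}^2X$ and the imaginary ones of $1-\partial^2-2\operatorname{sech}^2X$. These are spanned by $(\operatorname{sech}X)'$ and $i\operatorname{sech}X$, and both violate the symmetry condition. The linearization is therefore invertible, and the contraction principle gives $A=A_0\operatorname{sech}X+O(\varepsilon)$.

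The Lemma now yields an exact solution of (1). Since $\tilde y$ is quadratic in $z$, formula (12) and the value of the energy follow. The relation $\bar s=-\frac12K^{-1}f+\dots$ gives, with constant vectors $s^0,s^2$,

$$\bar s_n=\varepsilon^2\operatorname{sech}^2(\varepsilon n)\,[s^0+\operatorname{Re}(s^2e^{2iq_*n})]+O(\varepsilon^3e^{-\varepsilon|n|/2}).\tag{15}$$

Let $\mathsf R$ be the rotation by $\Delta\varphi$ about the helix axis. Consecutive matrices $Q_n\mathsf R^{-n}$ differ by a rotation with vector $\mathsf R^n\Omega_n+O(|\bar s_n|^2+|\bar s_{n+1}|^2)$, where $\Omega_n$ is linear in $\bar s_n,\bar s_{n+1}$. By (15) these matrices converge exponentially at both ends. Hence the bond vectors, and also the positions, approach those of rigid helices exponentially. ∎

The last step also describes the static deformation. Suppose that $\Delta\varphi$ and $\Delta\varphi\pm2q_*$ are not multiples of $2\pi$, as is true for PTFE. The transverse components of $\mathsf R^n\Omega_n$ then oscillate and sum to $O(\varepsilon^2)$, so the axes of the two ends are parallel up to $O(\varepsilon^2)$. The axial components sum to a twist $\mathrm{const}\cdot\varepsilon(1+\tanh\varepsilon n)+O(\varepsilon^2)$. By (15), the accumulated change of the local helix step has the same kink form.

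### 2.6. Frequencies without small breathers

**Theorem 2.** *Let $\lambda_0>\lambda_{\max}/4$. Suppose that wherever $\lambda_0$ is an eigenvalue of $D(q)$, it is simple and has nonzero group velocity, except possibly at one point $q_0\in\{0,\pi\}$, where it is simple and $d\gamma>0$. Then the energy of breathers with $\omega^2$ near $\lambda_0$ has a positive lower bound.*

No symmetry or decay rate of the breather is assumed.

*Proof.* Small energy makes $y$ small in $\ell^2(\mathbb Z;H^1)$ and $\bar s$ uniformly small, so (6) applies. Moreover $z\ne0$, since $z=0$ implies $\bar s=\tilde y=0$. Put $r=\|z\|_\infty$ and $\mathcal M=\|z\|_2^2$. Then $r^2\le\mathcal M$, and $\mathcal M$ is bounded by a multiple of the energy. We show that $\mathcal M$ cannot be small.

*The other wave numbers.* Take a smooth cutoff $\varkappa(q)$ equal to 1 for $|q-q_0|\le q_1$ and to 0 for $|q-q_0|\ge2q_1$. Choose $q_1$ so small that no other resonant wave number lies within $8q_1$ of $q_0$, and then take $\lambda$ close to $\lambda_0$. Put $\Pi=\varkappa(q)v(q)v(q)^*$, or $\Pi=0$ if there is no exceptional point. Let $z_1=\Pi z$ and $z_2=z-z_1$. Since $z\in\ell^2$,

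$$z_2=-(D-\lambda-i0)^{-1}(1-\Pi)\mathcal N(z).$$

This multiplier is smooth apart from simple poles. Its kernel is therefore bounded, and it maps $\ell^1$ to $\ell^\infty$ uniformly in $\lambda$. The Fourier transform of $\mathcal C(z_1)$ is supported in $|q-q_0|\le6q_1$, where the multiplier is smooth and hence bounded on $\ell^\infty$. Using (7),

$$\|z_2\|_\infty\lesssim\|\mathcal C(z_1)\|_\infty+\|\mathcal N(z)-\mathcal C(z_1)\|_1\lesssim r^3+\mathcal M\|z_2\|_\infty.$$

For small $\mathcal M$ this gives $\|z_2\|_\infty\lesssim r^3$. If $\Pi=0$, we already have a contradiction.

*The envelope.* Otherwise define, for real $X$,

$$a(X)=\frac1{2\pi}\int\varkappa(q)\,v(q)^*\hat z(q)\,e^{i(q-q_0)X}dq.$$

This function is band-limited, with $\|a\|_2^2\le\mathcal M$. By the preceding estimate, $a_m=\max|a|$ is comparable to $r$.

The branch is even about $q_0$. Its difference from $\lambda$ therefore factors as $d[(q-q_0)^2-b]$, with small real $b$, times a smooth function $1+O((q-q_0)^2+|b|)$. Project (6) on $v(q)$ and divide by this function. The result is

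$$a''+ba=\frac\gamma d|a|^2a+\varrho,\qquad\|\varrho\|_2\lesssim r^2\big(\|a'\|_2+\varsigma^2\mathcal M^{1/2}\big),\qquad\varsigma^2=r^2+|b|.\tag{16}$$

To see the bound, note that $\|\mathcal N(z)-\mathcal C(z_1)\|_2\lesssim r^4\mathcal M^{1/2}$. The contribution of $\mathcal C(z_1)$ is a trilinear multiplier in $a,a,a^*$, with a smooth symbol equal to $\gamma/d+O(b)$ at zero wave numbers. Each remainder term in the Taylor formula for this symbol puts a derivative on one factor.

Equation (16) gives $\|a''\|_2\lesssim\varsigma^2\mathcal M^{1/2}$. By interpolation $\|a'\|_2\lesssim\varsigma\mathcal M^{1/2}$, and so $\|\varrho\|_2\lesssim r^2\varsigma\mathcal M^{1/2}$.

*Two almost conserved quantities.* The functions

$$\mathcal I=|a'|^2+b|a|^2-\frac\gamma{2d}|a|^4,\qquad\mathcal J=\operatorname{Im}(a^*a')$$

vanish at infinity. Their derivatives are $2\operatorname{Re}(a'^*\varrho)$ and $\operatorname{Im}(a^*\varrho)$. Hence, for all $X$,

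$$|\mathcal I|\lesssim r^2\varsigma^2\mathcal M,\qquad|\mathcal J|\lesssim r^2\varsigma\mathcal M.\tag{17}$$

At the maximum of $|a|$ we have $|a'|=|\mathcal J|/a_m$. There (17) gives $|b-\gamma a_m^2/2d|\lesssim(r^2+|b|)\mathcal M$. For small $\mathcal M$ it follows that $\varsigma\lesssim r$ and $b=(\gamma a_m^2/2d)(1+O(\mathcal M))$.

Since $a$ tends to zero, there is a point with $|a|^2=a_m^2/2$. At that point

$$\mathcal I\ge\frac\gamma{2d}a_m^4\left(\frac14-O(\mathcal M)\right).$$

As $\gamma/d>0$, this contradicts the bound $|\mathcal I|\lesssim r^4\mathcal M$ from (17). ∎

For PTFE, Sections 2.2 and 2.4 give $d\gamma<0$ at $q_*$, and $d\gamma>0$ at $0$ and $\pi$. Theorem 1 applies at $\lambda_*$, and Theorem 2 applies at every other $\lambda_0\ge41$. For $\lambda\ge2\lambda_{\max}$ all the inverse operators above are uniformly bounded, so the threshold is uniform there. Compactness gives the final result.

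**Theorem 3.** *In the PTFE helix, every frequency below and sufficiently close to $\omega_*\approx485$ cm⁻¹ is the frequency of exact breathers (12), with $q_*\approx0.985$, $d\approx42$ and $v$ proportional to approximately $(0.86,-0.09i,-0.49i)$. Their energy tends to zero as $(\omega_*-\omega)^{1/2}$. On every closed set of frequencies $\omega\ge340$ cm⁻¹ that excludes $\omega_*$, the energy of breathers has a positive lower bound.*

## 3. Conclusion

Exact breathers have been constructed in the discrete three-dimensional helix, without a substrate, weak coupling or a mass ratio. Their envelope is a Schrödinger soliton up to a controlled error, and their mean twist and stretch have the form of kinks.

In PTFE they branch from the interior minimum of the optic band, and no other frequency above 340 cm⁻¹ supports breathers of vanishing energy. The standing solution of [3] has energy of order $\varepsilon$ and a frequency tending to the optic value at $q=0$, so it approximates no family of exact small breathers. The discrepancy comes from the sign of the mean-strain contribution. Stability, moving breathers, the size of the energy threshold and frequencies below 340 cm⁻¹ are not treated here.
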